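\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}[ex]{Remark}

\newcommand{\cc}{\operatorname{cc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Toric Greene invariants and fixed point enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades proved that nonnegative integer matrices with cyclically symmetric row and column sums exhibit the bicyclic sieving phenomenon under row and column rotation, the polynomial being the generating function for the cocharges of the two RSK tableaux. We prove that the same sieving holds separately on every level set of the Greene invariants of the matrix, regarded as an array on a torus. Each level set is identified with the critical group of a graph modulo a product of symmetric groups. Rotations become translations and cocharge becomes the monodromy pairing. This also gives a fixed point formula for arbitrary row and column sums, with no symmetry hypothesis.
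\end{abstract}
\maketitle

\section{Introduction and Main Results}

Suppose that $\ZZ_k\times\ZZ_\ell$ acts on a finite set $\XX$, and write $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. In the terminology of Barcelo, Reiner, and Stanton \cite{BRS}, a triple $(\XX,\ZZ_k\times\ZZ_\ell,f(q,t))$ exhibits the \emph{bicyclic sieving phenomenon} (biCSP) if each element $(d,e)$ of the group has exactly $f(\ee(d/k),\ee(e/\ell))$ fixed points. When $f$ is the generating function for a pair of statistics, one can ask whether the biCSP survives on smaller invariant subsets, with the same statistics. We prove such a refinement of a biCSP of Rhoades \cite{Rh}. Section 2 deduces it from a structure theorem, which is proved in Section 3.

Let $\mu=(\mu_1,\dots,\mu_r)$ and $\nu=(\nu_1,\dots,\nu_s)$ be weak compositions of $n$, and let $\XX(\mu,\nu)$ be the set of $\NN$-matrices with row sums $\mu$ and column sums $\nu$. The \emph{rotation} $\rho$ moves the first row of a matrix to the bottom, and $\kappa$ moves the first column to the far right. The word $w_A$ of a matrix $A$ is read row by row, with row $i$ contributing $1^{A_{i1}}2^{A_{i2}}\cdots s^{A_{is}}$.

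For $1\le j<s$ there is a unique $\NN$-matrix $\sigma_jA$ which agrees with $A$ outside columns $j$ and $j+1$, has these two column sums exchanged, and has the same RSK recording tableau as $A$ on these two columns. The map $\sigma_j$ is the combinatorial $R$-matrix, and it acts on $w_A$ as the Lascoux--Sch\"utzenberger involution. The corresponding operators on rows are denoted $\sigma_i'$. Let $\cc(A)$ be the \emph{cocharge} of $w_A$, extended to arbitrary content by invariance under the $\sigma_j$. For a set $\mathcal Y$ of matrices put
\[
\mathcal Y(q,t)=\sum_{A\in\mathcal Y}q^{\cc(A^T)}t^{\cc(A)}.
\]
For $\mathcal Y=\XX(\mu,\nu)$, RSK identifies this with the sum $\sum_{\lambda}\widetilde K_{\lambda,\mu}(q)\widetilde K_{\lambda,\nu}(t)$ of products of modified Kostka--Foulkes polynomials.

\begin{thm}[{\cite[Theorem 1.3]{Rh}}]\label{rhoades}
Let $k\mid r$ and $\ell\mid s$, and assume that $\mu$ has period $r/k$ and $\nu$ has period $s/\ell$. Let the generators of $\ZZ_k\times\ZZ_\ell$ act on $\XX=\XX(\mu,\nu)$ by $\rho^{r/k}$ and $\kappa^{s/\ell}$. Then $(\XX,\ZZ_k\times\ZZ_\ell,\XX(q,t))$ exhibits the biCSP.
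\end{thm}

Rhoades uses charge, with a correction factor $(qt)^{n/2}$ when $n$ is even; passing to cocharge absorbs this factor. The case of permutation matrices is in \cite{BRS}. Later work of Oh and Rhoades \cite{OR} and Oh \cite{Oh} obtains results of this kind from graded $\mathfrak S_n$-modules. A refinement was found by Ahlbach and Swanson \cite{AS} for words under a single rotation, where one may fix the cyclic descent type. That invariant is not preserved by the second rotation.

Our invariants are preserved by both. Regard the cells of $A$ as the points of the torus $\ZZ_r\times\ZZ_s$. A \emph{loop} is a closed walk whose steps go one cell to the right or one cell down. A finite family of loops has \emph{type} $(u,v)$ if altogether it takes $us$ steps to the right and $vr$ steps down. Define
\[
\delta_{uv}(A)=\min\ \sum_{(i,j)\text{ not visited}}A_{ij},
\]
the minimum being over all families of type $(u,v)$. We call $\delta(A)=(\delta_{uv}(A))_{u,v\ge0}$ the \emph{toric Greene invariants} of $A$. Let $\XX_\delta=\XX_\delta(\mu,\nu)$ be the set of $A\in\XX(\mu,\nu)$ with $\delta(A)=\delta$.

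\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{rhoades}, the triple
\[
(\XX_\delta,\ \ZZ_k\times\ZZ_\ell,\ \XX_\delta(q,t))
\]
exhibits the biCSP for every $\delta$.
\end{thm}

Summing over $\delta$ recovers Theorem \ref{rhoades}. Summing over fewer values shows that any function of $\delta$ may be held fixed. For instance, the number of cyclic descents of a permutation is the least $v$ with $\delta_{1v}=0$ or the least $u$ with $\delta_{u1}=0$, according to how its matrix is written. So the biCSP of \cite{BRS} on $\mathfrak S_n$ persists when the cyclic descent numbers of both $w$ and $w^{-1}$ are prescribed.

\begin{ex}\label{s4}
The $4\times4$ permutation matrices form three level sets, with $\delta_{11}=0,1,2$ and with $4$, $16$, and $4$ elements. The first and last consist of the rotations of $1234$ and of $4321$, and have polynomials
\[
1+qt^3+q^2t^2+q^3t\qquad\text{and}\qquad (qt)^3+(qt)^4+(qt)^5+(qt)^6.
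\]
At $q=t=\sqrt{-1}$ these equal $4$ and $0$, and at $q=-t=\sqrt{-1}$ they equal $0$ and $4$. Accordingly, $\rho\kappa$ fixes the first set pointwise and $\rho\kappa^{-1}$ fixes the last. Theorem \ref{rhoades} records only the total, which is $4$ in both cases.
\end{ex}

Theorem \ref{main} comes from a description of the level sets which holds for all $\mu$ and $\nu$. Choose coprime integers $\hat r>r$ and $\hat s>s$, let $\Delta$ be the triangle with vertices $(0,0)$, $(\hat r,0)$, $(0,\hat s)$, and let $g=(\hat r-1)(\hat s-1)/2$. Suppose $\XX_\delta\ne\emptyset$. The \emph{tropical curve} of $\delta$ is the corner locus of
\begin{equation}\label{trop}
(\xi,\eta)\longmapsto\min_{(u,v)\in\Delta\cap\ZZ^2}\,(\delta_{uv}+u\xi+v\eta).
\end{equation}
Its vertices and edges are dual to the polygons and segments of a subdivision of $\Delta$, and the \emph{weight} of an edge is the lattice length of the dual segment. We will see that all vertices are lattice points and that the origin $O$ is one of them. The curve has a vertical ray on each line $\xi=\mu_i$ and a horizontal ray on each line $\eta=\nu_j$. Call their endpoints $R_i$ and $C_j$.

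Delete all rays and replace each bounded edge of weight $m$ by $m$ parallel \emph{strands}, obtaining a graph $\Gamma_0$. Subdividing every strand at its lattice points gives a graph $\Gamma$. Let $W$ be the product of the symmetric groups which permute parallel strands. Let $J$ be the \emph{critical group} of $\Gamma$, that is, the group of degree zero divisors modulo the image of the Laplacian $Lf(p)=\sum_{p'\sim p}(f(p)-f(p'))$ on integer functions. It carries the \emph{monodromy pairing}
\[
\langle [Lf],[D]\rangle=\sum_pf(p)D(p)\in\QQ/\ZZ,
\]
where $f$ is a rational valued function with $Lf$ integral. This pairing is symmetric, perfect, and $W$-invariant. The classes $\alpha_i=[R_i-O]$ and $\beta_j=[C_j-O]$ are fixed by $W$.

\begin{thm}\label{structure}
The operators $\sigma_j$ and $\sigma_i'$ preserve $\delta$. For all $\mu$, $\nu$, $\delta$ with $\XX_\delta(\mu,\nu)\neq\emptyset$ there are bijections
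\[
\Phi:\XX_\delta(\mu,\nu)\longrightarrow J/W
\]
such that the following hold for every $A\in\XX_\delta(\mu,\nu)$.
\begin{enumerate}
\item $\Phi(\sigma_jA)=\Phi(\sigma'_iA)=\Phi(A)$.
\item $\Phi(\rho A)=\Phi(A)-\alpha_1$ and $\Phi(\kappa A)=\Phi(A)-\beta_1$.
\item $\Phi(A)$ contains a class $[p_1+\dots+p_g-gO]$, where the $p_m$ are vertices of $\Gamma$ with $\sum_m\xi(p_m)=\cc(A)$ and $\sum_m\eta(p_m)=\cc(A^T)$.
\end{enumerate}
\end{thm}

In particular, when all bounded edges have weight one, $|\XX_\delta|$ is the number of spanning trees of $\Gamma$.

\begin{ex}
For the level set of size $16$ in Example \ref{s4}, $\Gamma$ is the complete graph on $(0,0)$, $(1,1)$, $(1,2)$, $(2,1)$, and $W$ is trivial.

If $\mu=\nu=(m,m)$, then all $m+1$ matrices lie in one level set. The only bounded edge joins $O$ to $(m,m)$ and has weight $2$. Thus $\Gamma$ is a $2m$-cycle, $J=\ZZ_{2m}$, $W=\{\pm1\}$, and $\alpha_1=\beta_1=m$. The matrix with off-diagonal entries $j$ has cocharge $j$ and is sent to $\pm j$.
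\end{ex}

For general $\mu$ and $\nu$ the rotations do not act on $\XX(\mu,\nu)$, but one can carry a single row or column around the torus. Put
\[
\rho_i=\sigma'_i\cdots\sigma'_{r-1}\,\rho\,\sigma'_1\cdots\sigma'_{i-1},\qquad
\kappa_j=\sigma_j\cdots\sigma_{s-1}\,\kappa\,\sigma_1\cdots\sigma_{j-1}.
\]
The next result removes the symmetry hypothesis.

\begin{thm}\label{general}
For arbitrary $\mu$ and $\nu$, the $\rho_i$ and $\kappa_j$ are commuting permutations of each $\XX_\delta(\mu,\nu)$. For any integers $d_i$ and $e_j$, the number of fixed points of $\prod_i\rho_i^{d_i}\prod_j\kappa_j^{e_j}$ on $\XX_\delta$ is
\[
\sum_{A\in\XX_\delta}\ee\Big(\Big\langle\sum_id_i\alpha_i+\sum_je_j\beta_j,\ \Phi(A)\Big\rangle\Big).
\]
\end{thm}

\begin{rmk}
The algebraic correspondence used in Section 3 goes back to van Moerbeke and Mumford \cite{vMM}, and its coordinates are Sklyanin's separated variables \cite{Sk}. It is developed for dimer models by Goncharov and Kenyon \cite{GK}, and for the present toric networks by Iwao \cite{Iw} and by Inoue, Lam, and Pylyavskyy \cite{ILP}, who propose finding its tropical counterpart. A polynomial lift of cocharge was given by Lam and Pylyavskyy \cite{LP}.

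Level sets were previously described for the periodic box-ball system on binary words by Kuniba, Takagi, and Takenouchi \cite{KTT}, and for the tropical Toda lattice with smooth spectral curve by Inoue and Takenawa \cite{IT}; see also \cite{II}. George \cite{Ge} recently tropicalized Fock's inverse spectral transform, which produces dimer weights from a curve and a divisor. To our knowledge, the bijection of Theorem \ref{structure} for arbitrarily singular curves, its relation to cocharge, and Theorems \ref{main} and \ref{general} are new. The use of duality in Section 2 was suggested by the work of Groechenig, Wyss, and Ziegler \cite{GWZ}.

We do not treat the companion result of Rhoades for $0,1$-matrices and dual RSK, and our invariants differ from those of \cite{AS}, whose theorem we do not claim to recover.
\end{rmk}

\section{Proofs of Theorems 1.2 and 1.4}

In this section we assume Theorem \ref{structure}. The sieving is then a consequence of the self-duality of $J$.

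\begin{lem}\label{duality}
Let a finite group $W$ act on a finite abelian group $J$, preserving a perfect symmetric pairing. If $\gamma\in J$ is fixed by $W$, then translation by $\gamma$ has exactly
\[
\sum_{Wx\in J/W}\ee(\langle\gamma,x\rangle)
\]
fixed points on $J/W$.
\end{lem}

\begin{proof}
For $w\in W$ let $J^w$ be its fixed subgroup. The identity $\langle(w-1)y,x\rangle=\langle y,(w^{-1}-1)x\rangle$ shows that $(w-1)J$ and $J^w$ are each other's annihilators. Hence
\[
\#\{x\in J: wx=x+\gamma\}=\sum_{x\in J^w}\ee(\langle\gamma,x\rangle),
\]
because both sides equal $|J^w|$ if $\gamma\in(w-1)J$ and vanish otherwise. Now sum over $w$. On the left, an orbit $Wx$ contributes $|W|$ if it is fixed by the translation and $0$ if not. On the right it contributes $|W|\,\ee(\langle\gamma,x\rangle)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The operators $\rho_i$ and $\kappa_j$ preserve $\mu$, $\nu$, and $\delta$. By Parts 1 and 2 of Theorem \ref{structure}, they act on $J/W$ as translation by $-\alpha_i$ and $-\beta_j$. Apply Lemma \ref{duality}, noting that a translation and its inverse have the same fixed points.
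\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At each vertex of a tropical curve the primitive outgoing vectors, counted with weights, sum to zero. The rays of our curve contribute $(0,1)$ at each $R_i$ and $(1,0)$ at each $C_j$. The remaining rays all start at $O$, and contribute
\[
(0,\hat r-r)+(\hat s-s,0)-(\hat s,\hat r)=-(s,r).
\]
Viewing the coordinates as functions on $\Gamma$, we obtain
\[
L\xi=\sum_{j=1}^s(C_j-O),\qquad L\eta=\sum_{i=1}^r(R_i-O).
\]

The vertex $R_i$ depends only on $\mu_i$, and $C_j$ only on $\nu_j$. By periodicity, the classes $\alpha=\alpha_1+\dots+\alpha_{r/k}$ and $\beta=\beta_1+\dots+\beta_{s/\ell}$ are therefore $[L(\eta/k)]$ and $[L(\xi/\ell)]$. Since $\xi$ and $\eta$ vanish at $O$, Part 3 of Theorem \ref{structure} gives
\[
\langle\alpha,\Phi(A)\rangle=\cc(A^T)/k,\qquad \langle\beta,\Phi(A)\rangle=\cc(A)/\ell.
\]
By Part 2, the group element $(d,e)$ acts as translation by $-d\alpha-e\beta$. Lemma \ref{duality} says that it has $\XX_\delta(\ee(d/k),\ee(e/\ell))$ fixed points.
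\end{proof}

\section{Proof of Theorem 1.3 using Spectral Curves}

We will lift a matrix to a field of Laurent series, attach to the lift a curve with $g$ marked points, and take valuations. We begin by reducing to matrices whose dimensions are coprime.

\begin{lem}\label{loops}
Inserting a zero row or column does not change $\delta(A)$. If $us+vr\ge rs$, then $\delta_{uv}=0$. If $us+vr\le rs$, then the minimum defining $\delta_{uv}$ is attained by a family of disjoint simple loops.
\end{lem}

\begin{proof}
Loops can be stretched across a new zero column. Conversely, merging that column with a neighbor sends loops to loops. Both operations preserve the type and lose no nonzero cell. The same applies to rows.

Lift a family of type $(u,v)$ to the square grid whose vertices are the cells. It has an integer height function $\theta$ on the faces of the grid: on moving up or to the right, $\theta$ increases by the number of times the family uses the edge crossed. This function gains $u$ over $r$ steps up and $v$ over $s$ steps to the right. Conversely, every monotone integer function with these gains comes from a family of type $(u,v)$. If $d$ is the diagonal step up and to the right, then $\theta(f+d)-\theta(f)$ is the number of visits to the cell between the faces $f$ and $f+d$. Its average is $(us+vr)/rs$.

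If this average is at least $1$, the floor of a linear function gives a family visiting every cell. If it is at most $1$, then
\[
\theta'(f)=\min_{m\ge0}\,(\theta(f-md)+m)
\]
is finite and monotone, with the same gains. We have $\theta'\le\theta$ and $\theta'(f+d)=\min(\theta(f+d),\theta'(f)+1)$. So $\theta'(f+d)-\theta'(f)\le1$, with equality whenever $\theta(f+d)>\theta(f)$. The new family visits no cell twice, and it visits every cell that the old one did.
\end{proof}

Append zero rows and columns to reach size $\hat r\times\hat s$. This changes neither $\delta$ nor the two cocharges. If one of the columns $j,j+1$ is zero, then $\sigma_j$ simply interchanges them. So a rotation of the original matrix is a rotation of the enlarged one followed by some of the $\sigma_j$ or $\sigma'_i$, and it is enough to prove Theorem \ref{structure} for the enlarged matrices and the same triangle $\Delta$.

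\emph{From now on we drop the hats.} Thus $r,s\ge2$ are coprime, $\Delta$ has vertices $(0,0),(r,0),(0,s)$ and $g$ interior lattice points, and each of $\mu,\nu$ has a zero part. By Lemma \ref{loops}, $\delta$ is determined by its restriction to $\Delta$. It is nonnegative and vanishes at $(r,0)$, $(r-1,0)$, $(0,s)$, and $(0,s-1)$. Hence $O$ is a vertex of the tropical curve, and the rays belonging to the hypotenuse and to the zero rows and columns start there.

Let $E$ be the field generated over $\QQ$ by variables $b_1,\dots,b_r$, $c_1,\dots,c_s$ and the coordinates of points $z_k=(x_k,y_k)$ for $1\le k\le g$, subject to the single relation $\prod c_j=(-1)^{rs}\prod b_i$. Omitting $b_1$ leaves $rs$ independent generators, which we denote collectively by $(b,c,z)$. There is a unique polynomial $P=\sum_{(u,v)\in\Delta}h_{uv}x^uy^v$ with
\[
P(x,0)=-\prod_i(x-b_i),\qquad P(0,y)=\prod_j(y-c_j),\qquad P(z_k)=0\ \text{ for all }k.
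\]
Indeed, the first two conditions have the same constant term and prescribe the boundary coefficients. The third is a nonsingular linear system for the $g$ interior coefficients.

Counting transcendence degrees shows that $P$ is generic among polynomials on $\Delta$ with $h_{0s}=-h_{r0}=1$, and that the $z_k$ are independent generic points of $P=0$. The smooth completion $\Sigma$ of this curve has genus $g$ and a single point $\tilde O$ at infinity. With $\tilde R_i=(b_i,0)$ and $\tilde C_j=(0,c_j)$, we have
\[
\dv x=\sum_j(\tilde C_j-\tilde O),\qquad \dv y=\sum_i(\tilde R_i-\tilde O).
\]
As $r$ and $s$ are coprime, some Laurent monomial $\varpi$ in $x,y$ is a local parameter at $\tilde O$ with $x\sim\varpi^{-s}$ and $y\sim\varpi^{-r}$.

The divisor $D=z_1+\dots+z_g$ represents the generic point of $\operatorname{Pic}^g\Sigma$. So if $Q$ is supported on $\tilde O$ and the $\tilde R_i,\tilde C_j$, then $h^0(D+Q)$ is $1$ when $\deg Q=0$ and is $0$ when $\deg Q=-1$. Extend $\tilde R_i$ and $\tilde C_j$ periodically in $i$ and $j$. For $i,j\ge1$ there is then a unique function $\psi_{ij}$ on $\Sigma$ with
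\[
\dv\psi_{ij}\ \ge\ -D+\sum_{i'<i}(\tilde R_{i'}-\tilde O)+\sum_{j'<j}(\tilde C_{j'}-\tilde O),\qquad \psi_{ij}\sim\varpi^{2-i-j}.
\]
Uniqueness gives $\psi_{11}=1$ and
\begin{equation}\label{linear}
\psi_{i+r,j}=y\psi_{ij},\qquad\psi_{i,j+s}=x\psi_{ij},\qquad \psi_{i+1,j}-\psi_{i,j+1}=a_{ij}\psi_{ij}
\end{equation}
for a doubly periodic array of constants $a_{ij}$. The last equation holds because the leading poles on its left side cancel. The $a_{ij}$ lie in the subfield $E^{\mathfrak S_g}$ fixed by permutations of the $z_k$. Exchanging $(x,r,b)$ with $(y,s,c)$ replaces the matrix $a$ by $-a^T$, so statements about columns have counterparts for rows.

\begin{lem}\label{spectral}
\begin{enumerate}
\item We have $c_j=\prod_ia_{ij}$, $b_i=\prod_j(-a_{ij})$, and
\[
h_{uv}=\sum\pm\prod_{(i,j)\text{ not visited}}a_{ij},
\]
summed over the families of disjoint simple loops of type $(u,v)$. The monomials in this sum are distinct. One of the $h_{uv}$ is $\sum_{i,j}\pm a_{ij}$.
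\item The $x_k$ and $y_k$ are integral over $\ZZ[a]$, and
\begin{equation}\label{product}
\prod_kx_k=\pm\prod_{1\le i<j\le s}(c_j-c_i)\Big/\prod_{j=1}^s\psi_{1j}(\tilde C_j).
\end{equation}
\item $E^{\mathfrak S_g}=\QQ(a)$. In particular, the $rs$ entries of $a$ are algebraically independent.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\le s$, the function $\psi_{i,j+1}$ vanishes at $\tilde C_j$ and $\psi_{ij}$ does not. Evaluating \eqref{linear} there gives the formula for $c_j$, and the formula for $b_i$ is symmetric.

The relations \eqref{linear} form $rs$ linear equations in the $\psi_{ij}$ with $i\le r$ and $j\le s$. The terms of their determinant correspond to families of disjoint simple loops, a family of type $(u,v)$ contributing $\pm x^uy^v$ times the product of the unvisited $a_{ij}$. This determinant vanishes on $\Sigma$ and, up to sign, is monic of degree $s$ in $y$. So it equals $\pm P$.

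Take two copies of the set of cells, and join each cell of the first copy to its right and lower neighbors in the second. By coprimality this bipartite graph is a single cycle. A family of disjoint simple loops is a perfect matching of what remains when both copies of the unvisited cells are deleted. If there is an unvisited cell, what remains is a union of paths, so the matching is unique. If there is none, the two matchings have different types. When exactly one cell is deleted the paths have even order, so a matching exists, and its type is the unique solution of $us+vr=rs-1$ in $\Delta$. This proves Part 1.

Let $\mathcal M$ be the space of functions with poles bounded by $D$ away from $\tilde O$. The $\psi_{1j}$ for $j\ge1$ realize each pole order $0,1,2,\dots$ at $\tilde O$ once, and $h^0(D-\tilde O)=0$. Hence $\psi_{11},\dots,\psi_{1s}$ form a basis of $\mathcal M$ over the polynomials in $x$. The functions $1,y,\dots,y^{s-1}$ form a basis of the submodule of functions regular away from $\tilde O$. The quotient has dimension $g$, and $x$ acts on it with eigenvalues $x_k$. Expanding $y^m=\psi_{mr+1,1}$ by \eqref{linear}, we get
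\begin{equation}\label{transition}
y^m=\sum_{j=1}^sN_{mj}(x)\psi_{1j}\qquad(0\le m<s),
\end{equation}
where $N_{mj}\in\ZZ[a][x]$ has degree at most $(mr+1-j)/s$. When this bound is an integer, it is attained with leading coefficient $1$. For each $m$ this happens for one $j$, and these $j$ are distinct. Therefore $\det N$ has leading coefficient $\pm1$, and $\det N=\pm\prod_k(x-x_k)$.

It follows that the $x_k$ are integral over $\ZZ[a]$. So are the $y_k$, because $P$ is monic in $y$. Evaluating \eqref{transition} at $\tilde C_1,\dots,\tilde C_s$ and taking determinants gives \eqref{product}, since the matrix $(\psi_{1j}(\tilde C_{j'}))$ is triangular.

Finally, $b$, $c$, and $P$ are defined over $\QQ(a)$ by Part 1, and so are the $\psi_{1j}$ by \eqref{transition}. Hence so is $D$, which is their least common polar divisor away from $\tilde O$.
\end{proof}

Let $K=\CC((\tau))$ and let $\overline K$ be the field of Puiseux series. For $f\in\overline K^\times$ write $\val f$ for its order and $\bar f$ for its leading coefficient. Call a tuple of nonzero series \emph{generic} if its leading coefficients are algebraically independent over $\QQ$. At a generic tuple, the valuation of a Laurent polynomial over $\QQ$ is the least valuation of its monomials. Consequently the valuation of a rational function depends only on the valuations of the tuple.

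\begin{lem}\label{generic}
Let $f=(f_1,\dots,f_m)$ be generic, and let $f'_1,\dots,f'_m\in\overline K^\times$ be algebraic over $\QQ(f)$. Then $\det(\partial\log f'_i/\partial\log f_j)$ has nonnegative valuation. If its valuation is zero, then $f'$ is generic.
\end{lem}

\begin{proof}
Choose derivations $\partial_j$ of $\CC$ for which $(\partial_j\log\bar f_i)$ is the identity matrix, and let them act on series coefficientwise. For any $\phi\in\overline K^\times$, the series $\partial_j\log\phi$ has nonnegative valuation and constant term $\partial_j\log\bar\phi$. By the chain rule, the determinant in the statement is $\det(\partial_j\log f_i')/\det(\partial_j\log f_i)$. So it has nonnegative valuation and constant term $\det(\partial_j\log\bar f'_i)$. This term vanishes if the $\bar f'_i$ are algebraically dependent.
\end{proof}

\begin{lem}\label{volume}
Let $\omega$ be the wedge product of the logarithmic differentials of the $rs$ generators $(b,c,z)$. Then $\omega$ is a nonzero constant multiple of $\bigwedge_{i,j}\dlog a_{ij}$.
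\end{lem}

\begin{proof}
The form $\omega$ is nonzero and $\mathfrak S_g$-invariant, so $\omega=\Theta\bigwedge\dlog a_{ij}$ with $\Theta\in\QQ(a)^\times$. Let $Y$ be a prime divisor on the normalization of the torus $\operatorname{Spec}\QQ[a^{\pm1}]$ in $E$. By Lemma \ref{spectral}, the $b_i,c_j$ are units along $Y$ and the $x_k,y_k$ are regular. If all of them are units, then $\omega$ is regular along $Y$.

Suppose that $x_k$ vanishes on $Y$. Then $P(z_k)=0$ forces $y_k/c_j=1$ on $Y$ for some $j$. We may replace the factor $\dlog y_k$ of $\omega$ by $\dlog(y_k/c_j)$, which is regular along $Y$ and restricts to zero on $Y$. The other factors have at most logarithmic poles. So $\omega$ has at most a simple pole, with zero residue, and is again regular. The case where $y_k$ vanishes is symmetric.

A pole on the torus would pull back to a pole on its normalization in $E$, so $\Theta$ is a Laurent polynomial. By Lemma \ref{generic}, $\val\Theta(a)\ge0$ at generic $a$ with arbitrary valuations. Hence $\Theta$ is constant.
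\end{proof}

Given an integer matrix $A$, choose a generic matrix $a$ over $K$ with $\val a=A$, and extend the embedding $\QQ(a)\to K$ to $E\to\overline K$. By Lemmas \ref{generic} and \ref{volume}, the tuple $(b,c,z)$ is generic. An automorphism of $\overline K$ over $K$ permutes the $z_k$ and multiplies their leading coefficients by roots of unity. By genericity it fixes each $z_k$, and so $z_k\in K^2$. Define the multiset
\[
\cZ(A)=\{\val z_1,\dots,\val z_g\}\subset\ZZ^2.
\]

\begin{lem}\label{bijection}
The map $\cZ$ is a well defined bijection from the integer matrices with row sums $\mu$ and column sums $\nu$ to the $g$-element multisets in $\ZZ^2$. An integer matrix $A$ lies in a given nonempty $\XX_\delta(\mu,\nu)$ if and only if it has these sums and $\val h_{uv}=\delta_{uv}$ for all $(u,v)\in\Delta$.
\end{lem}

\begin{proof}
For integers $m,m'$, the elementary symmetric functions of the $x_k^my_k^{m'}$ are rational functions of $a$, so their valuations depend only on $A$. They determine the multiset of the numbers $\val(x_k^my_k^{m'})$, and hence, as $m$ and $m'$ vary, they determine $\cZ(A)$.

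Conversely, given a multiset, choose a generic $(b,c,z)$ over $K$ such that $\val b=\mu$, $\val c=\nu$, and the $\val z_k$ form that multiset. The resulting matrix $a$ is generic by Lemmas \ref{generic} and \ref{volume}, and $\val a$ depends only on $\mu$, $\nu$, and the multiset. This is the inverse map.

By Part 1 of Lemma \ref{spectral}, one of the numbers $\val h_{uv}$ is the least entry of $A$, so these numbers detect whether $A\ge0$. If $A\ge0$, they equal the $\delta_{uv}(A)$ by the same result and Lemma \ref{loops}.
\end{proof}

Let $H_j(A)$ be the length of the second row in the RSK shape of columns $j$ and $j+1$ of an $\NN$-matrix $A$. We use the formula of Nakayashiki and Yamada \cite{NY} (see also \cite{LLT}) which expresses cocharge as an energy:
\begin{equation}\label{energy}
\cc(A)=\sum_{1\le i<j\le s}H_i(\sigma_{i+1}\cdots\sigma_{j-1}A).
\end{equation}

\begin{lem}\label{cocharge}
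Let $A$ be an $\NN$-matrix. The operators $\sigma_j$ and $\sigma'_i$ preserve $\delta(A)$ and $\cZ(A)$, and the sum of the points of $\cZ(A)$ is $(\cc(A),\cc(A^T))$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat columns. Exchange $c_j$ and $c_{j+1}$, keeping $b$ and $z$, and let $a'$ be the new matrix. The polynomial $P$ is unchanged, so $A'=\val a'$ is an $\NN$-matrix with the same $\delta$ and $\cZ$ as $A$. We claim that $A'=\sigma_jA$.

The function $\psi_{ij'}$ is unchanged unless $j'\equiv j+1\pmod s$, so only columns $j$ and $j+1$ of $a$ change. Moreover,
\[
\psi_{i,j+2}=\psi_{i+2,j}-(a_{i+1,j}+a_{i,j+1})\psi_{i+1,j}+a_{ij}a_{i,j+1}\psi_{ij},
\]
and the three functions on the right are linearly independent. Hence the two coefficients displayed are unchanged. The polynomials
\[
m_j^{(k)}=\sum_{i=1}^k\ \prod_{i'<i}a_{i',j+1}\prod_{i<i'\le k}a_{i'j}
\]
satisfy $m_j^{(0)}=0$, $m_j^{(1)}=1$, and
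\[
m_j^{(k+1)}=(a_{k+1,j}+a_{k,j+1})\,m_j^{(k)}-a_{kj}a_{k,j+1}\,m_j^{(k-1)},
\]
so they too are unchanged. The monomials of $m_j^{(k)}$ are the complements of the lattice paths through the first $k$ rows of columns $j,j+1$. By Schensted's theorem, $\val m_j^{(k)}$ is the length of the second row in the RSK shape of this submatrix. Since $A$ and $A'$ also have the same row sums, their two columns have the same recording tableau. The column sums have been exchanged, which proves the claim.

Next, \eqref{linear} gives
\[
y\psi_{1i}=\psi_{r+1,i}=c_i\psi_{1i}+m_i^{(r)}\psi_{1,i+1}+\cdots,
\]
where the omitted terms vanish at $\tilde C_{i+1}$. We evaluate at that point, after first moving $c_j$ to position $i+1$ for some $j>i$. The move does not affect $\psi_{1i}$ or $\psi_{1,i+1}$, so
\[
(c_j-c_i)\,\psi_{1i}(\tilde C_j)=m_{ij}\,\psi_{1,i+1}(\tilde C_j),
\]
where $m_{ij}$ is $m_i^{(r)}$ evaluated at the reordered matrix. By the claim, $\val m_{ij}=H_i(\sigma_{i+1}\cdots\sigma_{j-1}A)$. Multiply these equations over all $i<j$. Since $\psi_{11}=1$, comparison with \eqref{product} gives $\prod_kx_k=\pm\prod_{i<j}m_{ij}$. Taking valuations and using \eqref{energy} completes the proof.
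\end{proof}

Now fix $\delta$ with $\XX_\delta\neq\emptyset$. We determine the image of $\XX_\delta$ under $\cZ$. For $Z\in\ZZ^2$, let $S(Z)$ be the set of points $(u,v)$ attaining the minimum in \eqref{trop} at $Z$. Identify all boundary lattice points of $\Delta$ with one another. Let $V$ be the resulting set of $g+1$ points, and let $\overline S(Z)$ be the image of $S(Z)$ in $V$.

\begin{lem}\label{hall}
A multiset $\{Z_1,\dots,Z_g\}$ lies in $\cZ(\XX_\delta)$ if and only if
\begin{equation}\label{marriage}
\Big|\bigcup_{k\in I}\overline S(Z_k)\Big|>|I|\qquad\text{for all nonempty }I\subseteq\{1,\dots,g\}.
\end{equation}
\end{lem}

\begin{proof}
Choose a generic $(b,c,z)$ with valuations $\mu$, $\nu$, and the $Z_k$, and write $z_k^p=x_k^uy_k^v$ for $p=(u,v)$. For $p$ on the boundary we have $\val h_p=\delta_p$, since both sides depend only on $\mu$ and $\nu$.

Form a matrix $M$ with $g$ rows and with columns indexed by $V$. Row $k$ has the entry $\tau^{\delta_p}z_k^p$ for each interior $p$, and the entry $\sum_{p\in\partial\Delta}h_pz_k^p$ for the boundary. Scale each row by a power of $\tau$ so that its least valuation is zero. The entries of valuation zero in row $k$ are then those indexed by $\overline S(Z_k)$. Different terms in the expansion of a minor involve different monomials in the $z_k$. So a minor has valuation zero exactly when one of its terms does. The kernel of $M$ is spanned by the vector with entries $\tau^{-\delta_p}h_p$ and $1$.

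If \eqref{marriage} holds, then by Hall's theorem every maximal minor has valuation zero. Cramer's rule gives $\val h_p=\delta_p$ for all $p$, and Lemma \ref{bijection} applies.

Conversely, suppose that $\val h_p=\delta_p$ for all $p$, and let $I$ be a minimal set violating \eqref{marriage}. By minimality, $U=\bigcup_{k\in I}\overline S(Z_k)$ has exactly $|I|$ elements and Hall's condition holds on $I$. So the submatrix indexed by $I\times U$ is invertible modulo $\tau$. But modulo $\tau$ the rows in $I$ vanish outside $U$, and they annihilate a vector with no zero entry. This is a contradiction.
\end{proof}

Taking $I=\{1,\dots,g\}$ shows that $(p,\delta_p)$ lies on the lower convex hull of $\delta$ for every interior lattice point $p$. The same is true on the boundary, where $\delta$ consists of partial sums of the sorted $\mu$ and $\nu$. Hence each $S(Z)$ consists of all lattice points in a cell of the subdivision. Every lattice polygon contains a unimodular triangle, so the vertices of the tropical curve are lattice points, as promised in Section 1.

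For a polygon $F$ of the subdivision, let $p_F$ be the dual vertex and let $g_F$ be the number of interior lattice points of $F$. Put $B_0=\sum_Fg_Fp_F$. A \emph{break divisor} on $\Gamma$ is obtained by choosing a spanning tree of $\Gamma_0$ and then one vertex of $\Gamma$ on each closed strand outside the tree.

\begin{lem}\label{break}
The multisets satisfying \eqref{marriage} are exactly the images in the plane of the divisors $B_0+B$, where $B$ is a break divisor. The image determines $B$ up to the action of $W$.
\end{lem}

\begin{proof}
Refine the subdivision to a unimodular triangulation. Its interior edges form a planar graph $G$ on $V$, and the dual graph $G^*$ has the triangles as vertices. The spanning trees of $G$ are the complements of those of $G^*$. The triangles inside a polygon $F$ span a connected subgraph $G_F^*$ with first Betti number $g_F$, and contracting all the $G^*_F$ turns $G^*$ into $\Gamma_0$. Each edge $\varepsilon$ thus has an image $|\varepsilon|$ in the plane, which is a point $p_F$ or a closed edge of the tropical curve. We have $Z\in|\varepsilon|$ if and only if both ends of $\varepsilon$ in the triangulation lie in $S(Z)$.

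The set $\mathcal E(Z)=\{\varepsilon:Z\in|\varepsilon|\}$ forms a connected subgraph of $G$ with vertex set $\overline S(Z)$. By treating connected components separately, we see that \eqref{marriage} holds if and only if $\bigcup_{k\in I}\mathcal E(Z_k)$ has rank at least $|I|$ in the graphic matroid of $G$ for every $I$. By Rado's theorem \cite{Ra}, this is equivalent to the existence of $\varepsilon_k\in\mathcal E(Z_k)$ forming a spanning tree of $G$. Equivalently, the $\varepsilon_k$ are the edges outside a spanning tree $T$ of $G^*$.

Suppose that $T$ does not restrict to a spanning tree of some $G_F^*$. Then some $\varepsilon_k$ in $G^*_F$ joins two components of the restriction. The cycle which $\varepsilon_k$ closes in $T$ leaves $G_F^*$ along a strand $\varepsilon'$, and $Z_k=p_F\in|\varepsilon'|$. Exchanging $\varepsilon_k$ and $\varepsilon'$ increases the number of contracted edges in $T$. We may therefore assume that $T$ consists of spanning trees of the $G_F^*$ together with a spanning tree of $\Gamma_0$. Then $g_F$ of the $\varepsilon_k$ lie in $G_F^*$ for each $F$, and the others give a break divisor. Conversely, every break divisor arises from such a tree $T$.

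A break divisor has at most one point in the interior of each strand. Any two divisors with this property and the same image in the plane differ by an element of $W$.
\end{proof}

We need two published results. The first is due to Mikhalkin and Zharkov \cite{MZ}, and in this integral form to An, Baker, Kuperberg, and Shokrieh.

\begin{thm}[\cite{ABKS}]\label{abks}
On a finite connected graph, each divisor class whose degree is the first Betti number contains exactly one break divisor.
\end{thm}

The second is the standard toric degeneration of a plane curve \cite[Theorem 1.1 and \S1.2]{Do}, combined with the specialization of divisors \cite{Ba}. The \emph{initial form} of $P$ on a cell of the subdivision is $\sum\bar h_{uv}x^uy^v$, summed over the lattice points of the cell.

\begin{thm}[\cite{Do}, \cite{Ba}]\label{model}
Let $P\in K[x,y]$ have $\val h_{uv}=\delta_{uv}$ as above, and assume that its initial form on every polygon and segment defines a smooth subscheme of $(\CC^\times)^2$. Then $\Sigma$ has a regular semistable model over $\CC[[\tau]]$ with dual graph $\Gamma$. The strands over an edge are indexed by the roots of the corresponding initial form.

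Let $\red$ send a point of $\Sigma(K)$ to the component to which it reduces. If $\val z$ lies on the bounded part of the tropical curve, then $\red z$ lies over $\val z$. In the interior of an edge, it lies on the strand whose root is determined by $\bar z$. The points $\tilde O,\tilde R_i,\tilde C_j$ reduce to the endpoints $O,R_i,C_j$ of their rays. Finally, $\red$ sends a principal divisor supported on $\Sigma(K)$ into the image of $L$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{structure}]
For $A\in\XX_\delta$, write $\cZ(A)$ as the image of $B_0+B$, and define $\Phi(A)$ to be the $W$-orbit of $[B_0+B-gO]$. By Lemmas \ref{bijection}, \ref{hall}, and \ref{break}, the set $\XX_\delta$ is in bijection with the $W$-orbits of break divisors. Since $W$ fixes $B_0$ and $O$, Theorem \ref{abks} shows that $\Phi$ is a bijection onto $J/W$. The invariance of $\delta$ and Parts 1 and 3 follow from Lemma \ref{cocharge}.

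For Part 2, lift $A$ to a generic matrix $a$. We first check the hypothesis of Theorem \ref{model}. The leading coefficients of $(b,c,z)$ have transcendence degree $r+s-1+2g$. Over the field generated by the $\bar h_{uv}$, the $\bar b_i$ and $\bar c_j$ are algebraic and each $\bar z_k$ lies on a curve. So the $r+s-1+g$ coefficients $\bar h_{uv}$ other than $\bar h_{r0}=-1$ and $\bar h_{0s}=1$ are algebraically independent. Up to rescaling $x$ and $y$, every initial form is thus generic for its cell, and smoothness follows from Bertini's theorem.

The divisor $\red D$ lies over $\cZ(A)$. If two of its points lay in the interior of the same strand, then a nonconstant Laurent monomial would take the same value at $\bar z_k$ and $\bar z_{k'}$ for some $k\ne k'$. This is impossible by genericity. Hence $\red D$ lies in the $W$-orbit of $B_0+B$, and $\Phi(A)$ is the orbit of $[\red D-gO]$.

Now consider the effective divisor
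\[
D'=D+\tilde O-\tilde C_1+\dv\psi_{12}.
\]
Its class is a translate of that of $D$, so it is again generic. The functions $\psi_{i,j+1}/\psi_{12}$ have the defining properties of the $\psi_{ij}$ for the data $b$, $(c_2,\dots,c_s,c_1)$, and $D'$ on the same curve $\Sigma$. By \eqref{linear}, these data correspond to the matrix $(a_{i,j+1})$, which is a generic lift of $\kappa A$. The previous paragraph applies to this lift and the same model, so $\Phi(\kappa A)$ is the orbit of
\[
[\red D'-gO]=[\red D-gO]-[C_1-O].
\]
This is the assertion for $\kappa$, and the argument for $\rho$ is symmetric.
\end{proof}

\end{document}
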